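\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\ftro}{\textsc{FTRO}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\pos}{\mathrm{pos}}

\title{Pairwise Reachability Oracles under Dual Failures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a directed graph on $n$ vertices and let $\P\subseteq V\times V$.
Chakraborty, Chatterjee and Choudhary [ICALP'22] constructed an oracle of size
$O(n\sqrt{|\P|})$ that decides in constant time whether a pair in $\P$ stays reachable
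after two failures. Their proof uses per-pair preservers, auxiliary graphs, fractional
hitting sets and oracles with slack, on top of the single-source oracle of Choudhary
[ICALP'16]. We give a short proof of their theorem in two parts.
\begin{itemize}
\item We reduce the pairwise problem to the single-source problem using one set of hubs
and four arrays per pair. None of the four devices above is needed.
\item We also prove the single-source result, in about a page. The two-edge cuts around
the vertices are described by two ultrametrics, and each of these fits in a tree.
\end{itemize}
The construction is deterministic. Its only outside ingredients are independent spanning
trees, minimum queries on tree paths, and perfect hashing.
\end{abstract}

\section{Introduction}

When a few links of a network go down, the first thing to ask is which nodes can still
reach each other. Searching the network after each failure is slow, and tabulating all
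failure scenarios takes too much space. A sensitivity oracle is a compact data structure
that answers such questions directly. This paper is about directed graphs, two failures,
and a prescribed set of node pairs.

\subsection{Sensitivity Oracle}

\begin{definition}[\ftro]
Let $G=(V,E)$ be a directed graph and $\P\subseteq V\times V$. A \emph{$k$-fault-tolerant
reachability oracle}, written $k$-$\ftro(G,\P)$, is a data structure that receives a pair
$(s,t)\in\P$ and a set $F$ of at most $k$ edges, and reports whether $G\setminus F$
contains an $s$--$t$ path.
\end{definition}

Sizes are counted in words of $\Theta(\log n)$ bits. Our goal is the main theorem of
Chakraborty, Chatterjee and Choudhary~\cite[Theorem~1.1]{CCC22}.

\begin{theorem}[Upper Bound on Pairwise 2-\ftro]\label{thm:main}
For every $n$-vertex directed graph $G=(V,E)$ and every nonempty $\P\subseteq V\times V$,
a $2$-$\ftro(G,\P)$ of size $O(n\sqrt{|\P|})$ and worst-case query time $O(1)$ can be built
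in deterministic polynomial time.
\end{theorem}

The statement in~\cite{CCC22} allows randomized preprocessing. That paper also proves a
lower bound of $\Omega(n\sqrt{|\P|})$ bits, so the size is optimal up to the word length.
Vertex failures are covered by the usual splitting of each vertex $v$ into an edge
$(v_{in},v_{out})$.

The proof in~\cite{CCC22} treats the following result of Choudhary~\cite{Cho16} as a black
box. We need the result too, and give a new proof of it.

\begin{theorem}[Upper Bound on Single-Source 2-\ftro]\label{thm:source}
For every $n$-vertex directed graph $G=(V,E)$ and every $s\in V$, a
$2$-$\ftro(G,\{s\}\times V)$ of size $O(n)$ and worst-case query time $O(1)$ can be built in
deterministic polynomial time.
\end{theorem}

Sections~\ref{sec:pair} and~\ref{sec:pairs} derive Theorem~\ref{thm:main} from
Theorem~\ref{thm:source}, and so they alone replace the argument of~\cite{CCC22}.
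Section~\ref{sec:source} proves Theorem~\ref{thm:source}.

\subsection{Related Work}

For one source and one failure, the dominator tree~\cite{LT79} is an oracle of linear size.
For all pairs and any fixed number of failures, van den Brand and Saranurak~\cite{BS19} gave
an algebraic oracle of near-quadratic size. For one pair, Teslenko and Dubrova~\cite{TD15}
represent all two-vertex cuts in linear space, and Ahi \emph{et al.}~\cite{ACPPS26} handle
any fixed number of edge failures in $O(n\log n)$ space and $O(\log n)$ query time. Anand,
Saranurak and Wang~\cite{ASW26} recently obtained an almost-linear-size oracle for strong
connectivity under a fixed number of failures. We know of no proof of
Theorem~\ref{thm:main} other than the one in~\cite{CCC22}.

\subsection{Technical Overview}

\paragraph*{The earlier proof.}
For each pair, the construction of~\cite{CCC22} takes two $s$--$t$ paths that are as
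disjoint as possible, called strands, and extends them to a sparse preserver. It hits
initial and final segments of the strands, of a fixed length, with a set of vertices that
are given single-source oracles. These segments also span an auxiliary graph, which gets a
single-source oracle of its own. To avoid a logarithmic factor, only a constant fraction of
the pairs is served at a time, and the rounds are combined following Bodwin~\cite{Bod22}.

\paragraph*{From one source to many pairs.}
We keep three ideas from~\cite{CCC22}: the strands, hubs that carry single-source oracles,
and the fact that a surviving route needs to leave the strands only once (their ``nice
paths''). We make two changes. First, each strand is cut at its first and last hub, wherever
these happen to be. Then there is nothing to hit, and only the \emph{expected} length of a
segment matters. This is how Thorup and Zwick~\cite{TZ05} bound the size of a bunch. Second,
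a route that misses the hubs jumps from an initial segment to a final one, so it is enough
to record how far one can jump from each prefix. An array does this, with no preserver and
no auxiliary graph.

\paragraph*{One source.}
As in~\cite{Cho16}, we start from two independent spanning trees and use minimum queries on
tree paths. That proof analyses detours between the tree paths, whereas ours looks at cuts.
Sets that surround a common vertex and are entered by two edges can be uncrossed, just like
minimum cuts~\cite{PQ80}. It follows that the depth of the deepest cut around two given
vertices obeys the ultrametric inequality. As in the work of Gomory and Hu~\cite{GH61}, all
these values can then be read off a spanning tree. A query looks up four of them.

\subsection{Conclusion}

The optimal pairwise oracle for two failures rests on one lemma about a single pair, one
expectation, and one uncrossing argument. We do not revisit the lower bounds or the
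preservers of~\cite{CCC22}. Both halves of our proof use the fact that, in the only hard
case, each of two fixed paths contains exactly one failure. Three failures would need a
further idea.

\section{Preliminaries and Tools}

We use the following notation.
\begin{itemize}
\item $G\setminus F$: the graph $G$ without the edges of $F$. A path is \emph{$F$-free} if it
has no edge of $F$.
\item $P[u,v]$: the part of the path $P$ from $u$ to $v$. A path may be a single vertex.
\item An edge \emph{enters} a vertex set $U$ if its head is in $U$ and its tail is not.
\item For a fixed source $s$, a \emph{bridge of $v$} is an edge that lies on every $s$--$v$
path, and hence on every $s$--$v$ walk.
\end{itemize}

\paragraph*{Independent Spanning Trees.}
The next theorem is due to Georgiadis and Tarjan, and extends one of Whitty~\cite{Whi87}.

\begin{theorem}[\cite{GT16}]\label{thm:trees}
Suppose every vertex of $G$ is reachable from $s$. In polynomial time one can find spanning
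trees $T_1,T_2$ directed away from $s$ such that, for every $v$, the edges common to their
$s$--$v$ paths $T_1[v]$ and $T_2[v]$ are exactly the bridges of $v$.
\end{theorem}

In~\cite{GT16} the conclusion is that the two paths share only vertices that lie on every
$s$--$v$ path. Subdividing each edge gives the form above.

\paragraph*{Path Minima and Dictionaries.}
We use two standard data structures. Both are built in deterministic polynomial time.

\begin{theorem}[\cite{DLW14}]\label{thm:min}
An edge-weighted tree on $n$ vertices can be stored in $O(n)$ words so that a lightest edge
on the path between two distinct vertices is found in $O(1)$ time.
\end{theorem}

\begin{theorem}[\cite{FKS84}]\label{thm:dict}
A set of $N\ge1$ keys of $O(\log n)$ bits, each with one word of data, can be stored in
$O(N)$ words so that a lookup takes $O(1)$ time in the worst case.
\end{theorem}

\section{Dual Failures for a Single Pair}\label{sec:pair}

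Fix a pair $(s,t)$ with $t$ reachable from $s$. Its \emph{strands} are two $s$--$t$ paths
$P_1,P_2$ whose common edges are exactly the bridges of $t$. They exist by
Theorem~\ref{thm:trees}, applied to the part of $G$ reachable from $s$. Let $G^\circ$ be $G$
without the edges of the strands.

Let $F$ be a set of at most two edges. A vertex is \emph{early} if it lies on an $F$-free
prefix of a strand, and \emph{late} if it lies on an $F$-free suffix of a strand. In
particular $s$ is early and $t$ is late. A \emph{link} is a path in $G^\circ$ from an early
vertex to a late vertex. A link is not required to avoid $F$, and the point of the next
lemma is that this does no harm.

\begin{lemma}\label{lem:link}
The following are equivalent: (1) $t$ is reachable from $s$ in $G\setminus F$; (2) there is
a link; (3) there is an $F$-free link.
\end{lemma}

\begin{proof}
If some strand is $F$-free, then $t$ is both early and late, and all three statements hold.

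If $F$ contains a bridge of $t$, then all three fail. Indeed, this bridge is not in
$G^\circ$, so a link together with the prefix and suffix it joins would be an $s$--$t$ walk
that misses the bridge.

Otherwise $F$ consists of one edge from each strand. Then every link is $F$-free, so
$(2)\Rightarrow(3)\Rightarrow(1)$. Given (1), take a shortest path in $G\setminus F$ from an
early vertex to a late vertex. Every strand edge outside $F$ has two early ends or two late
ends, so this path uses no such edge. It is therefore a link.
\end{proof}

\section{Dual Fault-tolerant Oracle for Arbitrary Pairs}\label{sec:pairs}

In this section we prove Theorem~\ref{thm:main}, using Theorem~\ref{thm:source}. Let
$p=|\P|$. We discard the pairs that are unreachable already in $G$ and keep the others in a
dictionary. A query for a discarded pair is answered ``unreachable''. For each remaining pair
we fix strands $P_1,P_2$, leaving the pair out of the notation. Let $\pos_j(v)$ be the
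position of the vertex $v$ along $P_j$.

Given a set $H\subseteq V$ of \emph{hubs}, let $A_i$ be the prefix of $P_i$ that ends at its
first hub, and let $B_i$ be the suffix of $P_i$ that starts at its last hub. If $P_i$ has no
hub, let $A_i=B_i=P_i$. Counting vertices, put
\[
\Phi(H)=n|H|+\sum_{(s,t)}\big(|A_1|+|A_2|+|B_1|+|B_2|\big).
\]

\begin{lemma}\label{lem:hubs}
A set $H$ with $\Phi(H)\le 6n\sqrt p$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
Make each vertex a hub independently with probability $q=\lceil\sqrt p\,\rceil/n\le1$. The
$k$-th vertex of $P_i$ belongs to $A_i$ exactly when the $k-1$ vertices before it are not
hubs. Hence $\mathbb{E}|A_i|\le\sum_{k\ge1}(1-q)^{k-1}=1/q$, and likewise for $B_i$. Thus
$\mathbb{E}\,\Phi\le n^2q+4p/q\le 6n\sqrt p$.

When some vertices have been decided, the conditional expectation of $\Phi$ is again an
explicit sum of polynomially many terms. So we can decide the vertices one by one without
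letting it increase.
\end{proof}

\noindent\textbf{Procedure to construct a 2-$\ftro(G,\P)$:}
\begin{enumerate}
\item Choose $H$ by Lemma~\ref{lem:hubs}. For each hub $h$, store the oracle of
Theorem~\ref{thm:source} with source $h$, both for $G$ and for the reverse of $G$.
\item For each pair and each $i\in\{1,2\}$, store the first and last hub of $P_i$ (if any),
the positions of the ends of $A_i$ and $B_i$, and a dictionary with the position on $P_i$ of
every edge of $A_i$ and $B_i$.
\item For each pair and all $i,j\in\{1,2\}$, store an array indexed by the positions of the
vertices $a$ of $A_i$, with entries
\[
R_{ij}(a)=\max\{\pos_j(v) : v\in V(P_j)\text{ is reachable in $G^\circ$ from a vertex of }P_i[s,a]\}.
\]
(The set is nonempty, because $v=s$ qualifies.)
\end{enumerate}

\noindent\textbf{Query Algorithm $((s,t),F)$:}
\begin{enumerate}
\item If $G\setminus F$ has an $s$--$h$ path and an $h$--$t$ path for one of the at most four
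hubs $h$ stored with the pair, return ``reachable''.
\item Otherwise, for $i=1,2$, let $a_i$ end the longest $F$-free prefix of $A_i$, and let
$b_i$ start the longest $F$-free suffix of $B_i$. Return ``reachable'' if
$R_{ij}(a_i)\ge\pos_j(b_j)$ for some $i,j$, and ``unreachable'' if not.
\end{enumerate}

\paragraph*{Size and query time.}
Each hub takes $O(n)$ words and each pair takes $O(|A_1|+|A_2|+|B_1|+|B_2|)$ words. The total
is $O(\Phi(H))=O(n\sqrt p)$, and everything is computed in polynomial time. A query makes at
most eight calls to the hub oracles, looks up the edges of $F$ to locate $a_i$ and $b_i$, and
reads four array entries. This takes $O(1)$ time.

\paragraph*{Correctness.}
The following lemma completes the derivation of Theorem~\ref{thm:main}.

\begin{lemma}
The query algorithm returns ``reachable'' if and only if $G\setminus F$ has an $s$--$t$ path.
\end{lemma}

\begin{proof}
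\textbf{($\Rightarrow$)} For Step~1 this is clear. If $R_{ij}(a_i)\ge\pos_j(b_j)$ in Step~2,
then $G^\circ$ has a path from the $F$-free prefix $P_i[s,a_i]$ to the $F$-free suffix
$P_j[b_j,t]$. This is a link, and Lemma~\ref{lem:link} applies.

\textbf{($\Leftarrow$)} By Lemma~\ref{lem:link}, $G\setminus F$ has an $s$--$t$ walk made of
a prefix $P_i[s,u]$, a $u$--$v$ path in $G^\circ$, and a suffix $P_j[v,t]$. If $u$ is not on
$A_i$, the walk passes through the first hub of $P_i$. If $v$ is not on $B_j$, it passes
through the last hub of $P_j$. In both cases Step~1 succeeds. Otherwise $u$ lies on
$P_i[s,a_i]$ and $v$ lies on $P_j[b_j,t]$, so $R_{ij}(a_i)\ge\pos_j(v)\ge\pos_j(b_j)$.
\end{proof}

\section{Dual Fault-tolerant Oracle for a Single Source}\label{sec:source}

It remains to prove Theorem~\ref{thm:source}. Delete the vertices that $s$ does not reach,
answering ``unreachable'' for them, and take $T_1,T_2$ from Theorem~\ref{thm:trees}. For an
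edge $e$ of $T_i$, let $\dep_i(e)\ge1$ be the depth of its head in $T_i$.

\subsection{Cuts with two edges}

\begin{definition}
A set $U\subseteq V\setminus\{s\}$ \emph{encloses} $v\in U$ with \emph{gates} $(e_1,e_2)$ if
$e_1$ and $e_2$ are the only edges that enter $U$ and, for $i=1,2$, the edge $e_i$ lies on
$T_i[v]$ but not on $T_{3-i}[v]$.
\end{definition}

In this situation $T_i[v]$ enters $U$ exactly once. So it meets $U$ in a suffix, namely the
vertices after $e_i$.

\begin{observation}\label{obs:dead}
Let $e_i$ lie on $T_i[v]$ but not on $T_{3-i}[v]$, for $i=1,2$. If $v$ is unreachable from
$s$ in $G\setminus\{e_1,e_2\}$, then the set of all unreachable vertices encloses $v$ with
gates $(e_1,e_2)$. Indeed, no other edge can enter this set, and both paths must enter it.
If $v$ is reachable, no set encloses it with these gates.
\end{observation}

\begin{lemma}\label{lem:uncross}
If $U$ and $W$ enclose $v$, then so do $U\cap W$ and $U\cup W$. Of the $i$-th gates of $U$ and
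$W$, the later one on $T_i[v]$ is the $i$-th gate of $U\cap W$, and the earlier one is that
of $U\cup W$.
\end{lemma}

\begin{proof}
An edge that enters $U\cap W$ or $U\cup W$ also enters $U$ or $W$, so it lies on exactly one
of $T_1[v]$ and $T_2[v]$. The path $T_i[v]$ meets $U\cap W$ in the shorter of two suffixes
and $U\cup W$ in the longer. It therefore enters each set just once, by the stated edge.
\end{proof}

For vertices $u,v$, not necessarily distinct, let $d_i(u,v)$ be the largest value of
$\dep_i(e_i)$ over all sets that enclose both $u$ and $v$ with the same gates $(e_1,e_2)$.
Let $d_i(u,v)=0$ if there is no such set. By Observation~\ref{obs:dead}, we can compute these
values in polynomial time by trying all pairs of edges.

\begin{lemma}\label{lem:ultra}
For all $u,v,w$ we have $d_i(u,w)\ge\min\{d_i(u,v),d_i(v,w)\}$. Consequently, $d_i$ can be
stored in $O(n)$ words and evaluated in $O(1)$ time.
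\end{lemma}

\begin{proof}
We may assume the minimum is positive. Let $U$ attain $d_i(u,v)$ and let $W$ attain
$d_i(v,w)$. By Lemma~\ref{lem:uncross}, $U\cup W$ encloses $v$, and the depth of its $i$-th
gate is this minimum. For $j=1,2$, the paths $T_j[u]$ and $T_j[v]$ coincide up to and
including the $j$-th gate of $U$, and stay inside $U$ afterwards. So they use the same edges
entering $U\cup W$. Hence $U\cup W$ encloses $u$ with the same gates as $v$. By symmetry this
also holds for $w$, which proves the inequality.

Now take a maximum spanning tree of the complete graph on $V$ with weights $d_i$. For
$u\ne v$, the least weight on the tree path from $u$ to $v$ is at most $d_i(u,v)$ by the
inequality. It is not smaller, or exchanging that edge for $uv$ would give a heavier tree.
Store the tree by Theorem~\ref{thm:min}, and store the values $d_i(v,v)$ in an array.
\end{proof}

\subsection{The oracle}

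\noindent\textbf{Procedure to construct a 2-$\ftro(G,\{s\}\times V)$:} For $i=1,2$,
\begin{enumerate}
\item Store $T_i$ with parents, depths, and preorder and postorder numbers.
\item Weight each edge of $T_i$ by the number of bridges of its head, breaking ties in favour
of smaller depth, and apply Theorem~\ref{thm:min}.
\item Store $d_i$ by Lemma~\ref{lem:ultra}.
\end{enumerate}

\noindent\textbf{Query Algorithm $(t,F)$:}
\begin{enumerate}
\item If $F$ contains a bridge of $t$, return ``unreachable''. If $T_1[t]$ or $T_2[t]$ is
$F$-free, return ``reachable''. Otherwise $F=\{f_1,f_2\}$, where $f_i$ lies on $T_i[t]$ but
not on $T_{3-i}[t]$.
\item For $i=1,2$, among the vertices after $f_i$ on $T_i[t]$ (the head of $f_i$ included),
let $v_i$ be the first one with the fewest bridges. Let $g_i$ be the edge of $T_i$ with head
$v_i$.
\item Return ``unreachable'' if both conditions below hold, and ``reachable'' if not.
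\begin{enumerate}
\item[(a)] For $i=1,2$, either $g_i=f_i$ or $f_i$ is a bridge of the tail of $g_i$.
\item[(b)] For all $i,j\in\{1,2\}$, we have $d_i(t,v_j)\ge\dep_i(f_i)$.
\end{enumerate}
\end{enumerate}

\paragraph*{Size and query time.}
The structure takes $O(n)$ words and is built in polynomial time. An ancestor test decides
whether an edge lies on $T_i[v]$, so two such tests decide whether it is a bridge of $v$.
Each $g_i$ is found by one path-minimum query. A query thus takes $O(1)$ time.

\paragraph*{Correctness.}
Step~1 is clearly correct. The next lemma deals with the remaining queries, and so finishes
the proofs of Theorems~\ref{thm:source} and~\ref{thm:main}.

\begin{lemma}
In Step~3, conditions (a) and (b) hold if and only if $t$ is unreachable from $s$ in
$G\setminus F$.
\end{lemma}

\begin{proof}
\textbf{($\Rightarrow$)} By (b), for all $i,j$ there is a set $U_{ij}$ that contains $v_j$ and
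encloses $t$, with its $i$-th gate at or after $f_i$ on $T_i[t]$. By Lemma~\ref{lem:uncross},
the set
\[
X=(U_{11}\cap U_{21})\cup(U_{12}\cap U_{22})
\]
encloses $t$ with gates $(e_1,e_2)$, where each $e_i$ is at or after $f_i$. Since $v_i\in X$,
the gate $e_i$ is also at or before $g_i$.

Any $s$--$t$ path $Q$ enters $X$, so it contains some $e_i$. If $e_i=f_i$, then $Q$ meets $F$.
If not, then $g_i\neq f_i$. Follow $Q$ to the tail of $e_i$ and continue along $T_i$ to the
tail of $g_i$. By (a), this walk contains $f_i$. Its second part lies after $f_i$, so again
$Q$ contains $f_i$.

\textbf{($\Leftarrow$)} By Observation~\ref{obs:dead}, the set $U$ of unreachable vertices
encloses $t$ with gates $(f_1,f_2)$. Fix $i$, and let $v$ be the first vertex after $f_i$ on
$T_i[t]$ of which $f_i$ is not a bridge. It exists because $t$ qualifies, and it lies in $U$.
The path $T_i[v]$ contains $f_i$ and avoids $f_{3-i}$. The path $T_{3-i}[v]$ avoids $f_i$, so
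it enters $U$ by $f_{3-i}$. Hence $U$ encloses $v$ with gates $(f_1,f_2)$ as well. It now
suffices to show that $v=v_i$, for then (a) holds by the choice of $v$, and $U$ witnesses (b).

We claim that every bridge $b$ of $v$ is a bridge of every $w\in U$. Note that $b\neq f_i$.
If $b$ came after $f_i$ on $T_i[v]$, then $f_i$ would be a bridge of the tail of $b$ by the
choice of $v$, and hence a bridge of $v$. So $b$ comes before $f_i$, and its head is outside
$U$. Therefore $b$ comes before $f_j$ on $T_j[v]$ for both $j=1,2$. Now any $s$--$w$ path
contains some $f_j$. Following it up to $f_j$ and then following $T_j[v]$ gives an $s$--$v$
walk, which must contain $b$ in its first part. This proves the claim.

All vertices after $f_i$ on $T_i[t]$ lie in $U$, so each has at least as many bridges as $v$.
Those that precede $v$ have strictly more, since they also have the bridge $f_i$. Thus
$v=v_i$.
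\end{proof}

\end{document}
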